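\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\U}{\mathbb U}
\newcommand{\cF}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\V}{\mathsf V}
\newcommand{\sP}{\mathsf P}
\newcommand{\vac}{|\varnothing\rangle}
\newcommand{\qsl}{U_v(\widehat{\mathfrak{sl}}_n)}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\val}{val}

\title{Refined Topological Vertex without a Preferred Direction\\ via Vertex Operators of $\qsl$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that the refined Donaldson--Thomas series of every quasi-projective toric Calabi--Yau threefold is a vacuum matrix element of a network of intertwiners of quantum toroidal $\mathfrak{gl}_1$. No preferred direction is needed, so local $\mathbb P^2$ is included. Each intertwiner connects three twisted Fock modules. Its matrix in the wedge bases is the Nekrasov--Okounkov index vertex of general slope, which we write as an infinite product of $v$-exponentials on a level 1 module of $\qsl$.
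\end{abstract}

\section{Introduction}

This paper connects twisted Fock modules of the quantum toroidal algebra $\E$ of $\mathfrak{gl}_1$ with refined curve counting. Bershtein and Gonin wrote the twisted deformed Virasoro current as a product of two vertex operators of quantum $\widehat{\mathfrak{sl}}_2$ \cite{BG20}. They later realized the Fock module $\cF_{n,n'}$ of any slope $n'/n$ in the same way, on $v$-wedges \cite{BG21}. We determine how these modules fuse. For $r,s\ge1$ and $sr'-rs'=1$ there are intertwiners
\begin{equation}\label{intro}
\cF_{r+s,r'+s'}\to\cF_{r,r'}\,\widehat\otimes\,\cF_{s,s'},\qquad
\cF_{s,s'}\otimes\cF_{r,r'}\to\widehat\cF_{r+s,r'+s'},
\end{equation}
unique up to scalars, and their matrix elements are sums over plane partitions with three legs.

This removes a basic restriction of the refined topological vertex \cite{IKV}. That vertex needs a \emph{preferred direction}, parallel to one edge at every vertex of the toric diagram. Awata, Feigin and Shiraishi identified it with an intertwiner of $\E$-modules under the same restriction \cite{AFS}. Most toric threefolds, starting with local $\mathbb P^2$, have no such direction. Extensions were proposed on physical grounds in \cite{IK,AS}, and networks of intertwiners are expected to describe arbitrary webs, see e.g.\ \cite{Z23}. Rotating the intertwiner of \cite{AFS} by $SL_2(\Z)$ does not give such a network, because the rotation also changes the coproduct \cite{Z25}.

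On the geometric side, Nekrasov and Okounkov defined an \emph{index vertex} for every generic slope \cite{NO}. The index is quadratic in the plane partition. It becomes linear for preferred slopes, and in that case the vertex was computed \cite[Section 8.3]{NO}, \cite{Arb}. To our knowledge the general slope has remained open. We prove the following.
\begin{itemize}
\item The index vertex of general slope is a matrix element of an explicit product of $v$-exponentials of Chevalley generators (Theorem \ref{th:product}).
\item It gives the intertwiners \eqref{intro} for the Drinfeld coproduct (Theorem \ref{th:main}).
\item The network of these intertwiners computes the refined Donaldson--Thomas series of any quasi-projective toric Calabi--Yau threefold (Theorem \ref{th:toric}).
\end{itemize}

\paragraph{Further development.} We do not describe how a single vertex changes with the slope. We expect this to combine the Leclerc--Thibon involutions of \cite{GN,KS} with the Drinfeld twists of \cite{Z25}.

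\paragraph{Our methods.} We slice a plane partition along the level sets of the slope, in place of the diagonal slicing of \cite{ORV}. Each step then adds boxes of one residue modulo $n=r+s$. The index turns out to be exactly the Cartan factor needed to move the current $\Psi\varepsilon\Phi^*$ through a step. After many steps the Fermi sea splits in two, and the current becomes a Drinfeld coproduct.

The form of the current is due to \cite{BG20,BG21}. We normalize it differently and do not use the results of those papers. The splitting of the sea is close to the runner removal of \cite{Fay}.

\paragraph{Plan of the paper.} Section \ref{sec:fock} introduces wedges, vertex operators and currents. Section \ref{sec:rel} proves two kinds of relations for the vertex operators. Section \ref{sec:vertex} contains the three theorems.

\section{Fock space of $\qsl$ and its vertex operators}\label{sec:fock}

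We work over the field of Puiseux series in $z$ over $\mathbb Q(v)$, and all limits are $z$-adic. The bar sends $v$ to $v^{-1}$ and fixes $z$. Put
\[y=-v,\qquad q_1=vz,\qquad q_2=v/z,\qquad q_3=v^{-2}.\]

\paragraph{Wedges.} The facts in this paragraph are from \cite{KMS,LLT,LT}. Fix $n\ge1$; congruences are modulo $n$. Let $\U$ have basis $u_k$, $k\in\Z$, and put $Yu_k=u_{k+n}$. If $a\equiv b$ then $u_a\wedge u_b=-u_b\wedge u_a$. If $a>b$ and $a\not\equiv b$, the straightening rule can be written in either of the forms
\begin{align}
u_b\wedge u_a&=y^{-1}\Big(u_a\wedge u_b+(1-v^2)\sum_{0<nj<a-b}u_{a-nj}\wedge u_{b+nj}\Big),\label{W1}\\
u_a\wedge u_b&=y\Big(u_b\wedge u_a+(1-v^{-2})\sum_{0<nj<a-b}u_{b+nj}\wedge u_{a-nj}\Big).\label{W2}
\end{align}
A \emph{Maya diagram} of charge $c$ is a set $S=\{\lambda_j+c-j+1\}_{j\ge1}$, where $\lambda$ is a partition. Its elements are \emph{particles}. Moving a particle from $k$ to $k+1$ adds a box of content $k$. The decreasing wedges $|S\rangle$ form a basis of $\F_n=\bigoplus_c\F_n^c$. We write $|\lambda\rangle$ in charge $0$, and $\Omega_L=u_L\wedge u_{L-1}\wedge\cdots$. The transpose $X^T$ refers to this basis.

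The \emph{weight} of a wedge records the number of indices in each residue class and the sum of the indices, both relative to $\Omega_0$. In charge $0$ it is equivalent to the numbers of boxes of each residue. Straightening preserves the weight and stays in the interval spanned by the indices. This gives the \emph{Pauli principle}: a wedge vanishes if its indices lie in an interval and it has more indices of some residue than the interval has.

For $n\ge2$ the algebra $\qsl$ acts on $\U$ and $\F_n$ by
\begin{gather*}
F_iu_k=\delta_{k\equiv i}u_{k+1},\quad E_iu_{k+1}=\delta_{k\equiv i}u_k,\quad K_iu_k=v^{\delta_{k\equiv i}-\delta_{k\equiv i+1}}u_k,\\
\Delta F_i=F_i\otimes1+K_i\otimes F_i,\qquad\Delta E_i=E_i\otimes K_i^{-1}+1\otimes E_i.
\end{gather*}
On both spaces $F_i^T=v^{-1}K_iE_i$. The divided power $F_i^{(p)}$ adds $p$ boxes of residue $i$, with coefficient $\langle S'|F_i^{(p)}|S\rangle=v^{\mathsf n(S,S')}$. Here $\mathsf n(S,S')$ is the sum, over the added boxes, of the number of addable $i$-boxes of $S'$ of larger content minus the number of removable $i$-boxes of $S$ of larger content.

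The Heisenberg operators $h_k$, $k\ne0$, commute with $\qsl$ and satisfy $h_k^T=h_{-k}$. For a finite wedge $w$ we have $h_k(w\wedge\Omega_L)=(\sum_jY_j^k\,w)\wedge\Omega_L$ if $k<0$. The same holds for $k>0$ when a given basis vector is written as $w\wedge\Omega_L$ with $L\ll0$. Put
\[\phi(\zeta)=\sum_{j\ge0}\phi_j\zeta^j=\exp\sum_{k>0}\frac{1-v^{2k}}kh_k\zeta^k.\]

\paragraph{Vertex operators.} Let $\Phi_k$ be left multiplication by $u_k$, and $\Phi_k^*=\Phi_k^T$. If $|S\rangle=w\wedge\Omega_L$, where $L\ll0$ and $w$ has $\ell$ factors, put
\begin{equation}\label{Psi}
\Psi_k|S\rangle=y^\ell v^{-\lfloor(k-L-1)/n\rfloor}\,w\wedge u_k\wedge\Omega_L.
\end{equation}

\begin{lemma}
This does not depend on $L\ll0$. For $n\ge2$ the maps $\Psi\colon\F_n\otimes\U\to\F_n$ and $\Phi^*\colon\F_n\to\U\,\widehat\otimes\,\F_n$ with components $\Psi_k$ and $\Phi_k^*$ are $\qsl$-intertwiners.
\end{lemma}
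\begin{proof}
Replace $L$ by $L-1$ and exchange $u_L$ with $u_k$. The leading coefficient cancels the change of the prefactor. The other terms have a hole at $L$, which their weight forbids for $L\ll0$.

To check the relations with $E_i,F_i,K_i$, take $L\not\equiv i$. Then these generators act trivially on $\Omega_L$, and the prefactors for $k\equiv i$ and $k+1$ agree. Finally, $\Phi$ is an intertwiner, and the rule $F_i^T=v^{-1}K_iE_i$ is compatible with $\Delta$.
\end{proof}

\paragraph{Toroidal algebra.} The algebra $\E$ \cite{DI,Miki} is generated by an invertible central element $C$ and the coefficients of $e(\zeta)=\sum e_j\zeta^j$, $f(\zeta)=\sum f_j\zeta^j$ and $\psi^\pm(\zeta)$. Here $\psi^\pm$ is a power series in $\zeta^{\mp1}$ with commuting coefficients. The constant terms $\psi_0^\pm$ are central and mutually inverse. With $g(x)=\prod_i(1-q_ix)/(1-q_i^{-1}x)$ and $x=\zeta'/\zeta$, the relations are
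\begin{gather*}
\psi^+(\zeta)\psi^-(\zeta')=g(Cx)g(x/C)^{-1}\psi^-(\zeta')\psi^+(\zeta),\\
\psi^+(\zeta)e(\zeta')=g(x/C)^{-1}e(\zeta')\psi^+(\zeta),\qquad\psi^-(\zeta)e(\zeta')=g(1/x)e(\zeta')\psi^-(\zeta),\\
\psi^+(\zeta)f(\zeta')=g(x)f(\zeta')\psi^+(\zeta),\qquad\psi^-(\zeta)f(\zeta')=g(C/x)^{-1}f(\zeta')\psi^-(\zeta),\\
(v-v^{-1})[e(\zeta),f(\zeta')]=\delta(Cx)\psi^+(\zeta')-\delta(C/x)\psi^-(\zeta),\\
\textstyle\prod_i(\zeta-q_i\zeta')\,e(\zeta)e(\zeta')+(\zeta\leftrightarrow\zeta')=0,\qquad[e_j,[e_{j-1},e_{j+1}]]=0,
\end{gather*}
together with the last line for $f$ and $q_i^{-1}$. The Drinfeld coproduct, with $C_1=C\otimes1$ and $C_2=1\otimes C$, is $\Delta C=C_1C_2$ and
\begin{align*}
\Delta e(\zeta)&=e(\zeta)\otimes1+\psi^-(\zeta)\otimes e(C_1\zeta),&\Delta\psi^-(\zeta)&=\psi^-(\zeta)\otimes\psi^-(C_1\zeta),\\
\Delta f(\zeta)&=f(C_2\zeta)\otimes\psi^+(\zeta)+1\otimes f(\zeta),&\Delta\psi^+(\zeta)&=\psi^+(C_2\zeta)\otimes\psi^+(\zeta).
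\end{align*}
The algebra is $\Z^2$-graded, with $\deg e_j=(1,j)$ and $\deg f_j=(-1,j)$. We use two facts from \cite{BS,Miki,Sch}.
\begin{itemize}
\item A central extension of $SL_2(\Z)$ acts on $\E$. It transforms degrees, and the central elements $C_{(a,j)}=C^j(\psi_0^-)^a$, in the natural way.
\item For primitive $w\in\Z^2$, let $P_{\pm kw}$, $k>0$, be the images of the coefficients of $\log(\psi^\mp/\psi_0^\mp)$ under an automorphism taking $(0,1)$ to $w$. If the first coordinate of $w$ is positive, then up to central units $P_{kw}$ is a polynomial in the $e_j$ and $P_{-kw}$ is a polynomial in the $f_j$.
\end{itemize}

\paragraph{Twisted currents.} For an operator $X$ on $\F_n^0$ define $X^\dagger$ by $\langle\lambda|X^\dagger|\mu\rangle=\overline{\langle\mu'|X|\lambda'\rangle}$, where $\lambda'$ is the conjugate partition. On tensor products $\dagger$ also reverses the factors. Put
\[J_d=\sum_{k\in\Z}\varepsilon_k^{n,d}\,\Psi_{k+d}\Phi_k^*,\qquad\varepsilon_k^{n,d}=z^{-(2k+d-1)/2n}.\]
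The sum converges, since $\Phi_k^*$ kills a given vector for $k\gg0$. For primitive $t=(n,n')$, let $\cF_t$ be the space $\F_n^0$ with the operators $C=y^{-n}$ and
\begin{equation}\label{currents}
\begin{aligned}
e(\zeta)&=\phi(v^{-1}z^{-1/2}\zeta)^{-1}\sum_jJ_{nj-n'}\zeta^j,&f(\zeta)&=e(1/\zeta)^\dagger,\\
\psi^-(\zeta)&=y^{n'}\phi(v^{-2}z^{1/2}\zeta)\,\phi(v^{-1}z^{-1/2}\zeta)^{-1},\qquad&\psi^+(\zeta)&=\psi^-(1/\zeta)^\dagger.
\end{aligned}
\end{equation}
For $w=(a,j)$ put $\langle w,t\rangle=nj-n'a$. A generator of degree $w$ changes $|\lambda|$ by $\langle w,t\rangle$, and $C_w$ acts by $y^{-\langle w,t\rangle}$.

\begin{lemma}\label{lem:fock}
The space $\cF_{1,n'}$ is an $\E$-module. Whenever $\cF_t$ is an $\E$-module, it is the pullback of a Fock module along an automorphism, that is, a twisted Fock module. It is then irreducible under the operators $P_{\pm kw}$ for any $w$ with $\langle w,t\rangle=1$.
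\end{lemma}
\begin{proof}
For $n=1$ the $\Phi_k$ are free fermions, and $\Psi_k=v^{-k}\Phi_k$ in charge $-1$. The boson--fermion correspondence gives
\[e(\zeta)=\frac{z^{1/2}\zeta^{n'}}{1-q_1}\exp\Big(\sum_{k>0}\frac{v^k-z^k}{kz^{k/2}}h_k\zeta^k\Big)\exp\Big(\sum_{k>0}\frac{1-v^kz^k}{kz^{k/2}}h_{-k}\zeta^{-k}\Big).\]
We have $h_k^\dagger=(-1)^{k-1}h_{-k}$. So $f(\zeta)$ has the prefactor $z^{1/2}\zeta^{-n'}/(1-q_2^{-1})$, and the same exponents with $h_{\pm k}$ multiplied by $-y^{-k}$. These are the formulas of the Fock module \cite{FHHSY}.

In general, apply an automorphism taking $(1,0)$ to $t$ and $(0,1)$ to $w$. We get a module with the central charges and graded dimension of $\cF_{1,0}$. Its Heisenberg algebra has nonzero level, so it acts irreducibly by a dimension count. The commutators with this algebra determine $e(\zeta)$ and $f(\zeta)$ up to scalars, and the relation for $[e,f]$ fixes the product of the scalars.
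\end{proof}

\section{Relations for vertex operators}\label{sec:rel}

In this section $n=r+s$ with coprime $r,s\ge1$.

\subsection{Two Fermi seas}

Fix a \emph{time} $N\in\Z$. Take two copies of $\Z$, with elements $l$ and $m$ called \emph{labels}. Give $l$ the energy $sl+N$, and $m$ the energy $r(m-1)$. List all labels by increasing energy, with $m$ before $l$ in a tie. Their places in the list are
\[\alpha_N(l)=l+\Big\lfloor\frac{N+sl}r\Big\rfloor+1,\qquad\beta_N(m)=m+\Big\lceil\frac{r(m-1)-N}s\Big\rceil-1.\]
So $\Z=A_N\sqcup B_N$, the union of the two images. Let $i_N$ be the residue with $ri_N\equiv N$, and put $\varphi(x)=\lceil x/n\rceil-1$. The formulas give the following.
\begin{enumerate}
\item[(L1)] $\alpha_N(l+r)=\alpha_N(l)+n$ and $\beta_N(m+s)=\beta_N(m)+n$. The largest $l$ with $\alpha_N(l)\le k$ is $\varphi(rk-N)$. For $k=\beta_N(m)$ it equals $k-m$.
\item[(L2)] From time $N-1$ to time $N$, the labels at places $k$ and $k+1$ are exchanged for all $k\equiv i_N$. The label $l$ moves up and the label $m$ moves down.
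\item[(L3)] If $rd_2-sd_1=1$ and $d=d_1+d_2$, then $\alpha_N(l+d_1)=\alpha_{N-1}(l)+d$ and $\beta_N(m+d_2)=\beta_{N-1}(m)+d$.
\end{enumerate}
The map $S\mapsto(\alpha_N^{-1}S,\beta_N^{-1}S)$ identifies $\F_n$ with $\F_r\otimes\F_s$. Let $c_N(S)$ be the charge of the first component, and let $\lambda,\mu$ be the two partitions. If both charges are zero, we denote the basis vector by $|\lambda,\mu\rangle_N$.

Raising a place by $n$ raises its energy by $rs$. Hence the two charges and the \emph{excitation} $s|\lambda|+r|\mu|$ depend only on the weight. In particular, a wedge whose weight has negative excitation is zero.

If $S$ has charge $0$ and $c=c_N(S)$, its total energy relative to $|\varnothing,\varnothing\rangle_N$ is
\begin{equation}\label{H}
H_N(S)=s|\lambda|+r|\mu|+n\binom{c+1}2+Nc.
\end{equation}
Adding a box of content $k$ increases $H_N$ by the energy gap between the places $k$ and $k+1$. By (L3) this gap has the form $\eta(N-rk)$. The function $\eta\ge0$ is $n$-periodic, $\eta(0)=0$, and its sum over a period is $rs$. If $S'$ is obtained from $S$ by adding $i_N$-boxes, then (L2) gives
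\begin{equation}\label{Hstep}
H_N(S')=H_{N-1}(S)+c_{N-1}(S).
\end{equation}

\begin{proposition}\label{prop:split}
Fix a bound on the two charges, on $|\lambda|,|\mu|$, and on $|l|,|m|,|k|$. For $N\gg0$ the following formulas and their transposes hold within this bound. Here $\alpha=\alpha_N$, $\beta=\beta_N$, and $c$ is the charge in $\F_r$.
\begin{align}
\Phi_{\alpha(l)}&=\Phi_l\otimes1,\qquad\Psi_{\beta(m)}=y^{c+m-\beta(m)}\,1\otimes\Psi_m,\label{s1}\\
\Psi_{\alpha(l)}&=\textstyle\sum_{j\ge0}(vy^r)^{-j}\,\Psi_{l-rj}\otimes\phi_j,\label{s2}\\
\Phi_{\beta(m)}&=y^{\beta(m)-m-c}\textstyle\sum_{j\ge0}(v^{-2}y^r)^j\,\phi_j^T\otimes\Phi_{m+sj},\label{s3}\\
h_k&=h_k\otimes1+y^{-r|k|}\,1\otimes h_k.\label{s4}
\end{align}
\end{proposition}
\begin{proof}
By \eqref{W1}, wedges with indices in $A=A_N$ obey the rules of $\F_r$, and wedges with indices in $B=B_N$ obey those of $\F_s$. For $N\gg0$ every hole in $A$ lies far above every particle in $B$. The weight spaces involved consist entirely of such diagrams, so the formulas may be transposed.

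Let $w$ be the ordered wedge of all elements of $A$ in an interval. Let $b\in B$ lie in this interval, with $p_+$ factors of $w$ above it and $p_-$ below it. Then
\begin{equation}\label{full}
u_b\wedge w=y^{p_--p_+}\,w\wedge u_b.
\end{equation}
Indeed, move $u_b$ to its ordered position, once from the left and once from the right. Every correction term in \eqref{W1} vanishes by the Pauli principle.

Take $L\ll0$, and let $L_A$ be the largest $l$ with $\alpha(l)\le L$. Let $w_A$ and $w_B$ be the ordered wedges of the particles above $L$ in $A$ and in $B$. By \eqref{full},
\begin{equation}\label{order}
|S\rangle=y^I\,w_A\wedge w_B\wedge\Omega_L,\qquad I=\sum_{\beta(m)\in S,\ \beta(m)>L}(\beta(m)-m-L_A).
\end{equation}
The number $I$ depends only on the weight of $w_B$. It grows by $r$ when an index is raised by $n$. The wedge $w_A$ has $c-L_A$ factors. Together with \eqref{Psi}, this gives \eqref{s1}, and \eqref{s4} for $k>0$. Transposition gives \eqref{s4} for $k<0$.

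For \eqref{s2}, let $a=\alpha(l)$ and move $u_a$ to the left through $w_B$. We get terms $w_A\wedge u_{a-nj}\wedge w_B'$. They vanish when $j$ exceeds a bound $j_0$ independent of $N$, because $w_A\wedge u_{a-nj}$ then corresponds to a partition of negative size. Once the moving index is below $a-nj_0$, further exchanges keep it there. So the cutoff in \eqref{W1} plays no role. Each exchange contributes $y^{-1}(1-v^2xY)/(1-xY)$, where $x$ lowers $a$ by $n$ and $Y$ acts on the exchanged factor of $w_B$. The product of the fractions is $\phi(x)$. The factors $y^{-1}$ cancel against \eqref{Psi}. The $j$-th term acquires $y^{-rj}$ from \eqref{order} and $v^{-j}$ from \eqref{Psi}.

For \eqref{s3}, write $|S\rangle=w'\wedge|S''\rangle$, cutting halfway between the lowest hole in $A$ and the highest particle in $B$. Let $b=\beta(m)$, and let $p_+$ be the number of particles of $S''$ in $A$ above $b$. By \eqref{full} and \eqref{order},
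\[w'\wedge u_b\wedge|S''\rangle=y^{-p_+}(1\otimes\Phi_m)|S\rangle.\]
Now move $u_b$ to the left through $w'$ by \eqref{W2}. Suppose its index is raised by $nj$ with $j$ large. Then it stays high, and the wedge to its right vanishes because its excitation is negative. So the cutoff again plays no role. Each exchange contributes $y(1-v^{-2}xY^{-1})/(1-xY^{-1})$, where $x$ raises $b$ by $n$. The product of the fractions is $\phi^T(v^{-2}x)^{-1}=\sum\chi_jx^j$, acting on $\F_r$. There are $c+m-\beta(m)$ particles of $A$ above $b$, so
\[\textstyle\sum_j\Phi_{\beta(m+sj)}(\chi_j\otimes1)=y^{\beta(m)-m-c}\,1\otimes\Phi_m.\]
Inverting this finite triangular system gives \eqref{s3}.
\end{proof}

\subsection{Interchanging relation with transfer matrices}

Put $D_N=v^{c_N}$ on $\F_n$. On $\U$, let $D_N$ multiply $u_k$ by $v$ for $k\in A_N$ and by $1$ otherwise. By (L2), $K_{i_N}=D_{N-1}D_N^{-1}$. Put $x_N=z^{-N/n-1/2}$ and $\exp_v(X)=\sum_pv^{p(p-1)/2}X^p/[p]!$. Define
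\[T_N=\exp_v(x_ND_NF_{i_N})=\sum_px_N^pD_N^pF_{i_N}^{(p)},\qquad T_N'=\exp_{v^{-1}}(x_NE_{i_N}D_N^{-1}),\]
and $G_M=T_MT_{M-1}T_{M-2}\cdots$, $G_M'=\cdots T_{M-2}'T_{M-1}'T_M'$. Their matrix elements converge, since $x_N\to0$ as $N\to-\infty$.

Let $T_N^{[k]}$ be $T_N$ with $x_N$ replaced by $vx_N$ if $k\in A_{N-1}$. Let $T_N'^{[k]}$ be $T_N'$ with $x_N$ replaced by $v^{-1}x_N$ if $k\in A_N$.

\begin{proposition}\label{prop:inter}
We have
\begin{align}
G_MJ_d&=\textstyle\sum_k\varepsilon_k^{n,d}\,\Psi_{k+d}T_M^{[k]}\Phi_k^*\;G_{M-1}&&\text{if }rd\equiv1,\label{i1}\\
J_dG_M'&=G_{M-1}'\textstyle\sum_k\varepsilon_k^{n,d}\,\Psi_{k+d}T_M'^{[k]}\Phi_k^*&&\text{if }rd\equiv-1.\label{i2}
\end{align}
\end{proposition}
\begin{proof}
Let $X_N=x_ND_NF_{i_N}$. Then $\Delta X_N=X_N\otimes D_N+D_{N-1}\otimes X_N$. The two summands $X',X''$ satisfy $X'X''=v^2X''X'$, so $\exp_v(X'+X'')=\exp_v(X')\exp_v(X'')$. Also $X_N^2=0$ on $\U$. Marking the tensor factors by superscripts, we get
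\begin{align*}
T_{N+1}\Psi&=\Psi\,\exp_v(X_{N+1}^\F D_{N+1}^\U)\,(1+D_N^\F X_{N+1}^\U),\\
\Phi^*T_N&=(1+X_N^\U D_N^\F)\,\exp_v(D_{N-1}^\U X_N^\F)\,\Phi^*.
\end{align*}
Define $\varepsilon u_k=\varepsilon_k^{n,d}u_{k+d}$. Since $rd\equiv1$, we have $D_{N+1}\varepsilon=\varepsilon D_N$ and $X_{N+1}\varepsilon=\varepsilon X_N$ on $\U$. Hence the operators
\[J^{(N)}=\Psi\,\varepsilon\exp_v(D_{N-1}^\U X_N^\F)\,\Phi^*\]
satisfy $T_{N+1}J^{(N)}=J^{(N+1)}T_N$. As $N\to-\infty$ they tend to $J_d$. This proves \eqref{i1}.

For \eqref{i2}, take $X_N=x_NE_{i_N}D_N^{-1}$. Now $\Delta X_N=X_N\otimes D_{N-1}^{-1}+D_N^{-1}\otimes X_N$, and the summands satisfy $X'X''=v^{-2}X''X'$. On $\U$ we have $D_N\varepsilon=\varepsilon D_{N+1}$ and $X_N\varepsilon=\varepsilon X_{N+1}$. The same computation shows that $J'^{(N)}=\Psi\,\varepsilon\exp_{v^{-1}}((D_N^\U)^{-1}X_N^\F)\,\Phi^*$ satisfies $T_N'J'^{(N+1)}=J'^{(N)}T_{N+1}'$.
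\end{proof}

\begin{lemma}\label{lem:dagger}
The operator $T_N^\dagger$ for the pair $(r,s)$ equals $T_N'$ for the pair $(s,r)$. Conjugation of partitions takes $|\lambda,\mu\rangle_N$ for $(r,s)$ to $|\mu',\lambda'\rangle_N$ for $(s,r)$.
\end{lemma}
\begin{proof}
Conjugation $S\mapsto\tilde S$ sends the place $k$ to $1-k$ and exchanges particles with holes. The number $1-\beta_N(m)$ for $(r,s)$ is $\alpha_N(1-m)$ for $(s,r)$. This gives the second claim, and shows that $c_N$ is preserved. If $p$ boxes of residue $i_N$ are added, then
\[\mathsf n(S,S')+\mathsf n(\tilde S,\tilde S')=p\,(c_{N-1}(S)-c_N(S')).\]
So $T_N^\dagger$ is the transpose of $\sum_px_N^pF_{i_N}^{(p)}D_{N-1}^{-p}=\exp_{v^{-1}}(x_NF_{i_N}D_{N-1}^{-1})$ for $(s,r)$. Finally $(F_{i_N}D_{N-1}^{-1})^T=E_{i_N}D_N^{-1}$.
\end{proof}

\section{Realization of the refined vertex}\label{sec:vertex}

\subsection{Index vertex}

Order $\Z^2$ lexicographically and let $\sigma$ be the first coordinate. In characters we write $\Z^2$ multiplicatively. A rational function whose denominator is a product of factors $1-w$ with $\sigma(w)\ne0$ has a unique expansion in increasing powers of $\sigma$. Its \emph{index} is the sum of the coefficients of the negative monomials. Its \emph{size} is the constant term at $u=0$ after the substitution $w\mapsto e^{\sigma(w)u}$. Both are additive.

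Fix $t_1=(r,r')$ and $t_2=(s,s')$ with $r,s\ge1$ and $\langle t_1,t_2\rangle=sr'-rs'=1$. Put $t=t_1t_2=(n,n')$ and $t_3=t^{-1}$. Let $\pi\subset\Z_{\ge0}^3$ be a plane partition whose legs along $t_1,t_2,t_3$ have cross-sections $\lambda,\mu,\nu$. We take their rows along $t_3,t_1,t_1$ respectively. Thus, if $t'$ is the positive one of the weights $t_i^{\pm1}$ of a leg, the rows run along the transverse weight $w$ with $\langle w,t'\rangle=1$. Put
\[\chi_\pi=\sum_{(i,j,k)\in\pi}t_1^it_2^jt_3^k,\qquad\sP=1-\chi_\pi\prod_i(1-t_i),\qquad\mathcal T_\pi=\frac{1-\sP\sP^\vee}{\prod_i(1-t_i)},\]
where $\vee$ inverts monomials. Here $\sP$ is a Laurent polynomial. Let $|\pi|$ be the size of $\chi_\pi$, and $\ind\pi$ the index of $\mathcal T_\pi$. Define
\[\V_{\lambda\mu\nu}=\sum_\pi z^{|\pi|}v^{\ind\pi},\qquad\V|\nu\rangle=\sum_{\lambda,\mu}\V_{\lambda\mu\nu}|\lambda\rangle\otimes|\mu\rangle.\]
This is the index vertex of \cite{NO}, up to one monomial factor for each leg. These factors will absorb the edge terms.

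Define two periodic functions of the labels,
\[a_N(l)=\frac{(r\alpha_N(l)-nl+s/2)^2}{2rn},\qquad b_N(m)=\frac{(n(m-1)-s(\beta_N(m)-1)+r/2)^2}{2sn},\]
and put
\begin{align*}
W_N(\lambda,\mu)=\sum_{\substack{i,j\ge0\\ri+sj\le N}}\Big(\frac{ri+sj}n+\frac12\Big)&+\sum_{j\ge1}\big(a_N(\lambda_j-j+1)-a_N(1-j)\big)\\&-\sum_{j\ge1}\big(b_N(\mu_j-j+1)-b_N(1-j)\big).
\end{align*}
This is an affine function of the weights of $\lambda$ in $\F_r$ and $\mu$ in $\F_s$. It depends only on the numbers of particles in each residue class.

\begin{theorem}\label{th:product}
We have
\[\V_{\lambda\mu\nu}=\lim_{M\to\infty}z^{W_M(\lambda,\mu)}\;{}_M\langle\lambda,\mu|\,T_MT_{M-1}T_{M-2}\cdots|\nu\rangle.\]
\end{theorem}
\begin{proof}
\emph{Slicing.} For a box $\square=(i,j)\notin\nu$, of content $i-j$, let $\pi_{ij}$ be the height of $\pi$ and put $x_\square=t_1^it_2^jt_3^{\pi_{ij}}$. Then $\sigma(x_\square)=ri+sj-n\pi_{ij}\equiv r(i-j)$. Since $0<r,s<n$, the heights decrease weakly if and only if $\sigma(x_\square)$ increases strictly along rows and columns. Hence
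\[\rho_N=\nu\cup\{\square:\sigma(x_\square)\le N\}\]
is a chain of partitions, in which step $N$ adds some number $p_N$ of $i_N$-boxes.

For $N\gg0$, row $j$ near the first axis ends at the particle $\alpha_N(\lambda_{j+1}-j)$. Column $i$ near the second axis ends at the hole $\beta_N(i+1-\mu'_{i+1})$. Elsewhere $\rho_N$ agrees with $\{ri+sj\le N\}=|\varnothing,\varnothing\rangle_N$. So $\rho_N=|\lambda,\mu\rangle_N$. Conversely, take a chain ending at $|\lambda,\mu\rangle_M$ with $M\gg0$, and continue it by adding all addable $i_N$-boxes at each later step. This gives a plane partition with legs $\lambda,\mu,\nu$. It remains to compare the powers of $z$ and $v$.

\emph{Size.} Let $X=\sum_{\square\notin\nu}x_\square$, so that $\chi_\pi=\prod(1-t_i)^{-1}-X/(1-t_3)$. A term of $X$ of degree $N$ contributes $-N/n-1/2$ to the size. A geometric progression in $X$ with ratio $t_1$, starting in degree $\tau$, contributes $(\tau+s/2)^2/2rn$ plus a constant. With ratio $t_2$ it contributes $(\tau+r/2)^2/2sn$ plus a constant. The part of $X$ of degree $>M$ depends on $\lambda,\mu$ only through the starting points of finitely many such progressions. Their contributions are the numbers $a_M(l)$ for the particles and $b_M(m)$ for the holes above. Comparing with the empty plane partition, we get for $M\gg0$
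\begin{equation}\label{size}
|\pi|=W_M(\lambda,\mu)-\sum_{N\le M}p_N(N/n+1/2).
\end{equation}

\emph{Index.} We have $\sP=(1-t_1)(1-t_2)X$. So $\mathcal T_\pi=\sP^\vee X(t+t^2+\cdots)$ up to positive monomials. A box with $\sigma(x_\square)=N$ therefore contributes the signed number of pairs $(w,j)$, where $w$ is a monomial of $\sP$, $j\ge1$ and $w>x_\square t^j$.

First count the pairs with $\sigma(w)=N+nj$. Monomials $t_1^at_2^b$ of equal degree are ordered by their content $a-b$. The monomials of $(1-t_1-t_2+t)X$ with degree in $N+n\Z_{>0}$ come from the boxes outside $\rho_N$ in all four terms, and from $\rho_N/\rho_{N-1}$ in the last term. After cancellation, their contents are those of the addable $i_N$-boxes of $\rho_N$, minus those of the removable $i_N$-boxes of $\rho_{N-1}$. So the boxes added at step $N$ contribute $\mathsf n(\rho_{N-1},\rho_N)$ in total.

The pairs with $\sigma(w)>N+nj$ give, for each box, the number
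\[\sum_{w\in\sP}\varphi(\sigma(w)-N)-\sum_{w\in\sP}\min(\varphi(\sigma(w)-N),0).\]
The function $\varphi$ is linear plus periodic. Put $\sP_\nu=1-(1-t_1)(1-t_2)\sum_{(i,j)\in\nu}t_1^it_2^j$. Then $\sP-\sP_\nu$ is divisible by $1-t$, and both polynomials have $\sum\sigma(w)=0$. So we may replace $\sP$ by $\sP_\nu$ in the first sum.

Put $\partial\varphi(x)=\varphi(x)-\varphi(x+r)-\varphi(x+s)+\varphi(x+n)$, a periodic function. The same difference of $\min(\varphi,0)$ equals $\partial\varphi(x)$ for $x\le0$ and vanishes for $x>0$. So the number above is
\[\varphi(-N)-\sum_{(i,j)\in\rho_N}\partial\varphi(r(i-j)-N).\]
By (L1), $c_N(\varnothing)=\varphi(-N)$ and $-\partial\varphi(rk-N)=\delta_{k+1\in A_N}-\delta_{k\in A_N}$. Thus the number equals $c_N(\rho_N)$, and
\[\ind\pi=\sum_N\big(p_Nc_N(\rho_N)+\mathsf n(\rho_{N-1},\rho_N)\big).\]
The $N$-th term is the power of $v$ in $\langle\rho_N|T_N|\rho_{N-1}\rangle$. It vanishes for the steps added after time $M$.
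\end{proof}

\subsection{Intertwining property}

A hat denotes the space of all formal sums of basis vectors. The matrices of $\Delta(X)$, $X\in\E$, have finitely many nonzero entries in each row and column, so they act on these spaces.

\begin{theorem}\label{th:main}
\begin{enumerate}
\item[(a)] For every primitive $t=(n,n')$ with $n\ge1$, the formulas \eqref{currents} make $\cF_t$ a twisted Fock module of $\E$.
\item[(b)] For $t=t_1t_2$ as above, the maps $\V\colon\cF_t\to\cF_{t_1}\widehat\otimes\cF_{t_2}$ and $\V^\dagger\colon\cF_{t_2}\otimes\cF_{t_1}\to\widehat\cF_t$ are $\E$-intertwiners.
\item[(c)] Every intertwiner between these modules is a scalar multiple of $\V$ or $\V^\dagger$ respectively.
\end{enumerate}
\end{theorem}

To pass to the limit in Proposition \ref{prop:inter} we need an estimate. Let $\omega\in\Z^{\Z/r}\oplus\Z^{\Z/s}$ be a pair of weights of charge $0$, not necessarily coming from partitions. At time $M$ it determines a weight $\omega^{(M)}$ for $\F_n^0$ with $c_M=0$.

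\begin{lemma}\label{lem:est}
Fix $\nu$ and $\omega$. Consider a chain $(\rho_N)_{N<M}$ starting at $\nu$, in which step $N$ adds $p_N$ boxes of residue $i_N$. Suppose that the weight of $\rho_{M-1}$ becomes $\omega^{(M)}$ after formally adding $p_M\in\Z$ boxes of residue $i_M$. Put
\[\val=W_M(\omega)-\sum_{N\le M}p_N(N/n+1/2).\]
There is a constant $K$ such that, for $M\gg0$, we have $\val\ge-K$, and $\val\ge M/rs-K$ unless $c_{M-1}(\rho_{M-1})=0$.
\end{lemma}
\begin{proof}
Write $H_N,c_N$ for the values on $\rho_N$. The number $H=H_M(\omega^{(M)})$ does not depend on $M$. Put
\[\Sigma=\sum_{N\le0}(H_N-H_N(\nu))+\sum_{0<N<M}(H_N-H).\]
Both $\val$ and $\Sigma$ extend to affine functions of a finitely supported integer sequence $(p_N)$. Moving a unit from $p_N$ to $p_{N-n}$ increases $\val$ by $1$ and $\Sigma$ by $rs$. So for given $M$ the difference $rs\val-\Sigma$ is an affine function of $\omega$ alone.

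If $\omega$ comes from partitions $\lambda,\mu$, evaluate this function on the chain of a fixed plane partition. By \eqref{size} the value is independent of $M\gg0$. Such $\omega$ span the lattice affinely, so the same holds for every $\omega$. It remains to bound $\Sigma$.

The terms with $N\le0$ are nonnegative, since $\eta\ge0$. By \eqref{Hstep}, $H_{N+1}=H_N+c_N$. If $N\ge0$ and $c_N>0$, then $H_N\ge N$ by \eqref{H}. Since $H_{M-1}=H-c_{M-1}$, this forces $c_{M-1}\le0$ for large $M$. Descending induction also gives
\[H_N\ge\min(H_{M-1},N)\qquad(0\le N<M).\]
Now $H_{M-1}\ge H$, so $\Sigma$ is bounded below. If $c_{M-1}<0$, then $H_{M-1}\ge H+1$, and $\Sigma-M$ is bounded below.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
\emph{Step 1: $\V$ intertwines $\psi^-$ and $e$.} The operators $h_k$ commute with $T_N$ and do not change $W_M$. Theorem \ref{th:product} and \eqref{s4} give
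\begin{equation}\label{Vphi}
\V\phi(\zeta)=\big(\phi(\zeta)\otimes\phi(y^{-r}\zeta)\big)\V.
\end{equation}
This proves the claim for $\psi^-$.

Fix $j$ and put $d_1=rj-r'$, $d_2=sj-s'$ and $d=d_1+d_2$. Then $rd_2-sd_1=1$. Take the matrix element of \eqref{i1} between $z^{W_M(\lambda,\mu)}{}_M\langle\lambda,\mu|$ and $|\nu\rangle$. The left side tends to $\langle\lambda,\mu|\V J_d|\nu\rangle$. The right side is a sum over $k$ and over chains $(\rho_N)_{N<M}$. We split it according to whether $k=\alpha_{M-1}(l)$ or $k=\beta_{M-1}(m)$. By (L3) and the definitions of $a_N$ and $b_N$,
\begin{equation}\label{eps}
\varepsilon_k^{n,d}\,z^{a_M(l+d_1)-a_{M-1}(l)}=\varepsilon_l^{r,d_1},\qquad
\varepsilon_k^{n,d}\,z^{b_{M-1}(m)-b_M(m+d_2)}=\varepsilon_m^{s,d_2}.
\end{equation}
Also, $a_M-a_{M-1}$ and $b_M-b_{M-1}$ equal $M/n+1/2$ on the labels that move in (L2), and vanish on the others.

Consider a term with $k=\alpha_{M-1}(l)$, in which $T_M^{[k]}$ adds $p$ boxes. Let $\omega$ be the weight of $(\lambda,\mu)$ with one particle formally moved from $l+d_1$ to $l$. It depends only on $l$ modulo $r$. The chain satisfies the hypothesis of Lemma \ref{lem:est}, with $p_M=p+1$ if the label $l$ moves and $p_M=p$ otherwise. By \eqref{eps}, the term is $\varepsilon_l^{r,d_1}z^{\val}$ times a Laurent polynomial in $v$. In the same way a term with $k=\beta_{M-1}(m)$ is $\varepsilon_m^{s,d_2}z^{\val}$ times such a polynomial. There $p_M=p-1$ if the label $m$ moves.

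The labels $l$ and $m$ are bounded above uniformly in $M$. Otherwise the covector ${}_M\langle\lambda,\mu|\Psi_{k+d}$ would have negative excitation. By Lemma \ref{lem:est}, the terms with very negative $l$ or $m$ are uniformly small, and the terms with $c_{M-1}(\rho_{M-1})\ne0$ tend to zero.

In the remaining terms $\rho_{M-1}=|\tilde\lambda,\tilde\mu\rangle_{M-1}$, with $\tilde\lambda,\tilde\mu$ of bounded size. The diagrams occurring in $\Phi_k^*|\rho_{M-1}\rangle$ have no removable $i_M$-boxes, and $T_M^{[k]}$ must preserve their two charges. So it adds all addable $i_M$-boxes and keeps all labels. Its power of $v$ is zero. Indeed $\mathsf n=0$, and the extra factor $v^p$ for $k\in A_{M-1}$ cancels $D_M^p=v^{-p}$. By \eqref{size} and Theorem \ref{th:product}, the sum of the chains weighted by $z^{\val}$ tends to $\V_{\tilde\lambda\tilde\mu\nu}$.

Now substitute Proposition \ref{prop:split} for $\Psi_{k+d}$ and $\Phi_k^*$. By (L3), the prefactors in \eqref{s1} and \eqref{s3} combine to $y^{-d_1}$. We have $\varepsilon_l^{r,d_1}=z^{-i/2}\varepsilon_l^{r,d_1-ri}$ and $\varepsilon_m^{s,d_2}=z^{i/2}\varepsilon_{m+si}^{s,d_2-si}$. Therefore
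\begin{equation}\label{VJ}
\V J_d=\sum_{i\ge0}\Big((vy^rz^{1/2})^{-i}J_{d_1-ri}\otimes\phi_i+y^{-d_1}(v^{-2}y^rz^{1/2})^i\,\phi_i\otimes J_{d_2-si}\Big)\V.
\end{equation}
Let $J(\zeta)$ denote the sum over $j$ in \eqref{currents}, on each of the three spaces. Then \eqref{VJ} reads
\[\V J(\zeta)=\Big(J(\zeta)\otimes\phi(v^{-1}z^{-1/2}y^{-r}\zeta)+y^{r'}\phi(v^{-2}z^{1/2}\zeta)\otimes J(y^{-r}\zeta)\Big)\V.\]
Together with \eqref{Vphi}, this is $\V e(\zeta)=\Delta e(\zeta)\,\V$.

\emph{Step 2: $\V^\dagger$ intertwines $\psi^-$ and $e$.} By Lemma \ref{lem:dagger}, $\V^\dagger$ is the limit of $G_M'z^{W_M}$ for the pair $(s,r)$. Since $sd\equiv-1$, relation \eqref{i2} applies to this pair. Its transpose has the shape of \eqref{i1} for the data $(s,r,-d_2,-d_1)$ in place of $(r,s,d_1,d_2)$. The weights of the operators and the powers of $z$ are the same as there, because $\varepsilon_k^{n,d}=\varepsilon_{k+d}^{n,-d}$.

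These were the only inputs of the estimates in Step 1, so the same terms survive. In them $T_M'^{[k]}$ keeps all labels, and its power of $v$ is again zero. Proposition \ref{prop:split} for $(s,r)$ now gives the analogues of \eqref{Vphi} and \eqref{VJ}. In these, $(r,d_1)$ and $(s,d_2)$ are exchanged, and $\V^\dagger$ stands on the other side. Hence $\psi^-\V^\dagger=\V^\dagger\Delta\psi^-$ and $e\,\V^\dagger=\V^\dagger\Delta e$.

Applying $\dagger$ to Steps 1 and 2 gives the corresponding identities for $f$ and $\psi^+$. So $\V$ and $\V^\dagger$ intertwine all generators.

\emph{Step 3: the relations of $\E$.} The map $\V$ is injective. Indeed, at $v=1$ it is the ordinary topological vertex. By \cite{ORV}, $\V_{\lambda\varnothing\nu}$ then equals $s_\lambda(z^{1-\nu_1},z^{2-\nu_2},\dots)$, up to nonzero factors depending only on $\lambda$ or only on $\nu$. Different $\nu$ give different characters of the ring of symmetric functions, and these are linearly independent. A minor that is nonzero at $v=1$ is nonzero.

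Every primitive $t$ with $n\ge2$ can be written as $t_1t_2$ as above. By induction on $n$, starting from Lemma \ref{lem:fock}, the spaces $\cF_{t_1}$ and $\cF_{t_2}$ are $\E$-modules. Since $\V$ is injective and intertwines the generators, the relations hold on $\cF_t$. With Lemma \ref{lem:fock} this proves (a) and (b).

\emph{Step 4: uniqueness.} The module $\cF_t$ is irreducible, so an intertwiner is determined by the image $\xi$ of $\vac$. It suffices to show that a nonzero $\xi$ has a nonzero coefficient at $\vac\otimes\vac$.

Grade the tensor product by $s|\lambda|+r|\mu|$, and let $\xi_0$ be the lowest component of $\xi$. In $\Delta e_j$ the term $e_j\otimes1$ has degree $rsj-sr'$, and the rest has degree one higher. Likewise $1\otimes f_j$ is the lowest term of $\Delta f_j$. Write $\Z^2$ additively. For $k>0$ the elements $P_{kt_2}$ and $P_{-kt_1}$ lower the degree in $\cF_t$ by $k$, so they kill $\xi$. The former are polynomials in the $e_j$ and the latter in the $f_j$. Hence
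\[(P_{kt_2}\otimes1)\xi_0=(1\otimes P_{-kt_1})\xi_0=0.\]
By Lemma \ref{lem:fock}, these are the annihilation operators of Heisenberg algebras acting irreducibly on $\cF_{t_1}$ and $\cF_{t_2}$. So $\xi_0$ is proportional to $\vac\otimes\vac$. The statement for $\V^\dagger$ follows by applying $\dagger$.
\end{proof}

\subsection{Toric Calabi--Yau threefolds}

Let $X$ be a smooth quasi-projective toric Calabi--Yau threefold. Consider the two-dimensional torus preserving its volume form. Identify its character lattice with $\Z^2$ in any way such that $\sigma\ne0$ on the tangent weights at the fixed points. The refined Donaldson--Thomas series is
\[Z_X=\sum_YQ^{[Y]}z^{\chi(\mathcal O_Y)}v^{\ind T_Y^{\rm vir}},\]
where $Y$ runs over the compact torus-invariant subschemes of dimension at most $1$. It is the limit of the $K$-theoretic Donaldson--Thomas series along the slope given by our order \cite{NO,Arb}. Here $v=-\kappa^{\pm1/2}$, where $\kappa$ is the weight of the volume form. Each coefficient involves finitely many weights, so for that coefficient any generic slope can be replaced by one of this kind. Let $Z_{X,0}$ be the part with $[Y]=0$.

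Orient each edge of the toric graph along its positive weight $t$, and attach the module $\cF_t$ to it. At a vertex, the weights of the coordinates are either $t_1,t_2,t_3$ as above, or their inverses. In the first case one edge splits into two, and we attach $\V$. In the second case two edges merge, and we attach $\V^\dagger$. Contract along each compact edge $\mathsf e$ with the operator $|\lambda\rangle\mapsto Q^{|\lambda|[\mathsf e]}|\lambda\rangle$, and put the vacuum on the noncompact edges. We call the result the \emph{value of the network}.

\begin{theorem}\label{th:toric}
The value of the network is $Z_X$. Consequently $Z_X/Z_{X,0}$ is the value of the network built from the unique $\E$-intertwiners \eqref{intro} with vacuum matrix element $1$.
\end{theorem}
\begin{proof}
By \cite{MNOP}, a subscheme $Y$ is a collection of plane partitions $\pi_x$ at the vertices $x$, whose legs agree along the compact edges and are empty on the others. The characters of $\chi(\mathcal O_Y)$ and $T_Y^{\rm vir}$ are the sums over $x$ of the rational functions $\chi_{\pi_x}$ and $\mathcal T_{\pi_x}$, written in the local weights. Size and index are additive. On a Laurent polynomial, the size is the value at $1$. So the summand of $Z_X$ is $Q^{[Y]}$ times a product of vertex terms, with no further edge factors.

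The transverse weights at the two ends of an edge differ by powers of its weight $t$. Hence the rule $\langle w,t\rangle=1$ selects the same row direction at both ends. A splitting vertex contributes $\V_{\lambda\mu\nu}$ by definition.

At a merging vertex all weights are inverted. This keeps the size and conjugates the three cross-sections. It also changes the sign of $\mathcal T_\pi$, because $t_1t_2t_3=1$. So the vertex contributes $\overline{\V_{\lambda'\mu'\nu'}}$, which is the matrix element of $\V^\dagger$.

Finally, $Z_{X,0}$ is the product of the vacuum matrix elements, and Theorem \ref{th:main}(c) applies.
\end{proof}

\begin{remark}
The operators on the edges are changes of spectral parameter. A character $p$ of $\Z^2$ rescales the degree $w$ part of $\E$ by $p(w)$, and this preserves $\Delta$. The operator $Q^{|\lambda|}$ is an isomorphism from $\cF_t$ rescaled by $p(w)$ to $\cF_t$ rescaled by $p(w)Q^{\langle w,t\rangle}$. The weights of equivariant line bundles at the fixed points give a consistent choice of $p$ at all vertices. So every arrow in the network is a map of $\E$-modules.
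\end{remark}

\begin{corollary}
Suppose that the moduli spaces of stable pairs on $X$ are proper, for instance that $X$ is a local toric del Pezzo surface. Then the value of the normalized network is the $K$-theoretic stable pairs series of $X$. In particular, it does not depend on the identification of the lattice with $\Z^2$.
\end{corollary}
\begin{proof}
The $K$-theoretic Donaldson--Thomas series of a toric threefold is the stable pairs series times its own degree zero part \cite{KLT}. For proper moduli spaces, the stable pairs series depends on the torus only through $\kappa$ \cite[Section 7]{NO}. So it equals its limit $Z_X/Z_{X,0}$.
\end{proof}

For local $\mathbb P^2$ the compact edges can be given the weights $(1,1)$, $(2,1)$ and $(3,2)$. Its refined series is then the vacuum matrix element of
\[\cF_{1,0}\otimes\cF_{4,3}\xrightarrow{1\otimes\V}\cF_{1,0}\otimes\cF_{1,1}\otimes\cF_{3,2}\xrightarrow{\V^\dagger\otimes1}\cF_{2,1}\otimes\cF_{3,2}\xrightarrow{\V^\dagger}\cF_{5,3},\]
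with $Q^{|\lambda|}$ inserted on the three internal modules. The module $\cF_{2,1}$ here is the one whose current has the form of the twisted deformed Virasoro current of \cite{BG20}.

\end{document}
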